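\documentclass[letterpaper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[totalwidth=480pt,totalheight=680pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[titletoc]{appendix}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Op}{\mathscr{O}_{\mathbf p}}
\newcommand{\op}{o_{\mathbf p}}
\newcommand{\Bb}{\mathcal{B}_b}
\newcommand{\G}{\mathscr{G}}
\newcommand{\bQ}{\bar Q}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rem}{\mathsf{r}_N}
\newcommand{\A}[1]{$\mathcal{A}$\ref{#1}}
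\newcommand{\tod}{\xrightarrow[N\to\infty]{\mathrm d}}

\title{\textbf{Variance Estimation in Adaptive Sequential Monte Carlo\\ without Smoothness or Stability}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adaptive Sequential Monte Carlo methods tune their weights and kernels from the particles already simulated. Du and Guyader proved that the genealogical variance estimator of Lee and Whiteley converges at rate $N^{-1/2}$ for these methods, provided that the weights are positive, that the dependence on the parameter is differentiable, and that adaptation leaves the asymptotic variance unchanged. We show that none of these conditions is needed for convergence, at the same rate, to the variance of the limiting algorithm. Under a bracketing condition we also prove a central limit theorem for the estimator, so that the rate is exact. This settles the case of Adaptive Multilevel Splitting, which they left open, for any atomless score and any reversible kernels. When adaptation does change the variance, we construct a corrected single-run estimator that is consistent with no additional hypothesis, and converges at rate $N^{-1/2}$ for regular scores. The correction uses likelihood ratios of the kernels. We prove that the output of the run alone is not enough, and that no estimator has a rate without further regularity.
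\end{abstract}

\noindent\emph{Index Terms} --- Sequential Monte Carlo, Variance estimation, Adaptive Multilevel Splitting, Branching processes, Empirical processes.

\smallskip
\noindent\emph{Mathematics Subject Classification}: 65C05, 65C35, 60F05, 60J80.

\tableofcontents

\section{Introduction}

Sequential Monte Carlo (SMC) algorithms approximate a flow of probability measures $(\eta_n)$ by the empirical measures $(\eta_n^N)$ of $N$ particles that are repeatedly weighted, resampled and moved \cite{DM}. For a test function $f$, the rescaled error $\sqrt N(\eta_n^N(f)-\eta_n(f))$ is usually asymptotically Gaussian. A confidence interval then requires an estimate of its variance, preferably computed from the run that produced $\eta_n^N(f)$.

Chan and Lai \cite{CL} discovered that the genealogy of the particles contains such an estimate. Lee and Whiteley \cite{LW} gave a version $V_n^N$ that is unbiased for the unnormalized measures. Later work improves the behavior over long horizons \cite{OD,JLP}. Recently, C\'erou, H\'eas and Rousset \cite{CHR} showed how to estimate, from one run, the variance that other weights would have produced. In all these results the weights and kernels of the run are fixed in advance.

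In Adaptive SMC (ASMC), they depend on parameters computed from the particles. Beskos \emph{et al.} \cite{BJKT} proved a central limit theorem (CLT) in this setting. Its variance contains extra terms due to adaptation. These vanish under a \emph{stability} condition, and what remains is the variance of the \emph{limiting} algorithm, which uses the ideal parameters. The result closest to ours is that of Du and Guyader \cite[Theorem 3.3]{DG}: for stable algorithms with positive weights and a differentiable parametrization, $NV_n^N$ estimates this variance with error $\Op(N^{-1/2})$.

Two classes of algorithms are left out. The first is Adaptive Multilevel Splitting (AMS), or Subset Simulation \cite{AB,CG}, whose weights are indicator functions. Du and Guyader expected the estimator to work there and left the question open; the thesis \cite{Du} treats a splitting algorithm whose score takes finitely many values. The second consists of the unstable algorithms, for which we know of no single-run estimator. This article deals with both.

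Our main result, Theorem \ref{thm:main}, shows that $NV_n^N$ converges to the limiting variance as soon as the parameters converge and the kernels are continuous in mean. A Lipschitz condition in mean gives the rate $N^{-1/2}$. Theorem \ref{thm:fluct} is a CLT for the estimator, which appears to be new even without adaptation, and shows that this rate is exact. Theorem \ref{thm:ams} applies these results to AMS. It also removes the smoothness hypotheses from the CLT of C\'erou and Guyader \cite{CG}.

For unstable algorithms, Theorem \ref{thm:corr} provides a consistent estimator of the true variance under the hypotheses of \cite{DG} with stability deleted and nothing added. One might hope to keep, in this generality, both the rate $N^{-1/2}$ and an estimator that uses only the output of the run. Theorem \ref{thm:lower} shows that each of these is impossible.

The proofs start from the fact, used in \cite{CL} and \cite[Corollary 1]{LW}, that the estimator is essentially a sum of squares over the families of the initial particles. A short recursion on these sums replaces the coalescent measures of \cite{DG}. For the CLTs, we realize the families exactly as $N$ i.i.d.\ random trees, pruned according to a finite-dimensional estimated parameter, and then use empirical process theory. This relies on the classical embedding of multinomial sampling in Poisson processes \cite{Holst}. Poisson trees were used in \cite{CMN} to define a different algorithm. Our correction uses the likelihood ratio method for derivatives \cite{Glynn}, and the lower bounds use Le Cam's two-point argument. As in \cite{DG}, the horizon is fixed, resampling is multinomial, and weights and test functions are bounded.

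\subsection*{Notation}

\begin{itemize}
\item $\Bb(E)$ is the space of bounded Borel functions on a Polish space $E$, with norm $\|\cdot\|_\infty$. A signed measure $\nu$ has positive part $\nu^+$ and total variation norm $\|\nu\|$. Kernels act on measures by $\mu Q$ and on functions by $Qf$. We write $Q\le Q'$ if $Q(x,\cdot)\le Q'(x,\cdot)$ for all $x$.
\item $C$ is a constant that does not depend on $N$ and may change from line to line. ``With high probability'' (w.h.p.) means with probability tending to one, and $A_N\simeq B_N$ means $A_N-B_N=\op(N^{-1/2})$.
\item The suprema over parameters that appear below are bounded and universally measurable. We replace them by Borel versions, which agree with them almost surely under the limiting measures and under the law of every particle.
\end{itemize}

\section{Adaptive Sequential Monte Carlo}

\subsection{Framework}

Fix a horizon $n$, Polish spaces $E_0,\dots,E_n$ and a probability measure $\eta_0$ on $E_0$. The parameter $z$ ranges over a Polish space $\mathcal Z$. Distances are measured by $\rho(z,z'):=|\iota(z)-\iota(z')|$, where $\iota:\mathcal Z\to\R^d$ is a Borel map. Except for AMS, one may think of $\mathcal Z=\R^d$ with $\iota$ the identity. For $1\le p\le n$, let
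$$Q_{p,z}(x,dy):=G_{p-1,z}(x)M_{p,z}(x,dy),\qquad 0\le G_{p-1,z}\le C,$$
where $M_{p,z}$ is a Markov kernel from $E_{p-1}$ to $E_p$, and $G$ and $M$ are jointly Borel in $(z,x)$.

Given reference parameters $z_0^*,\dots,z_{n-1}^*$, the limiting model is
$$G_p:=G_{p,z_p^*},\qquad Q_p:=Q_{p,z_{p-1}^*},\qquad \gamma_p:=\eta_0Q_1\cdots Q_p,\qquad \eta_p:=\gamma_p/\gamma_p(1).$$
We always assume $\gamma_n(1)>0$, but the weights may vanish. Put $\bQ_p:=Q_p/\eta_{p-1}(G_{p-1})$ and $\bQ_{p,q}:=\bQ_{p+1}\cdots\bQ_q$, with $\bQ_{p,p}$ the identity. Thus $\eta_p\bQ_{p,q}=\eta_q$. The limiting variances are
$$\sigma^2_{\eta_n}(f):=\sum_{p=0}^n\Var_{\eta_p}(\bQ_{p,n}f),\qquad \sigma^2_{\gamma_n}(f):=\gamma_n(1)^2\sigma^2_{\eta_n}(f).$$
For $f\in\Bb(E_n)$ we write $\bar f:=f-\eta_n(f)$. A superscript $\bz=(z_0,\dots,z_{n-1})$, as in $\gamma_n^{\bz}$, means that the reference parameters have been replaced by $\bz$.

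\subsection{ASMC algorithm}

The particles $X_0^1,\dots,X_0^N$ are i.i.d.\ with law $\eta_0$. Let $\G_p^N$ be generated by the particles and their parent indices up to level $p$, and let $\eta_p^N:=\frac1N\sum_i\delta_{X_p^i}$. The parameter $Z_p^N$ is any $\G_p^N$-measurable element of $\mathcal Z$, and $\bZ:=(Z_0^N,\dots,Z_{n-1}^N)$. Set
$$G_{p,N}:=G_{p,Z_p^N},\qquad Q_{p,N}:=Q_{p,Z_{p-1}^N},\qquad \bQ_{p,N}:=Q_{p,N}/\eta_{p-1}^N(G_{p-1,N}).$$
Given $\G_{p-1}^N$, the pairs $(A_{p-1}^i,X_p^i)$ of a parent index and a new position are i.i.d.\ with
\begin{equation}\label{eq:law}
\Prob\big(A_{p-1}^i=j,\ X_p^i\in dy\mid\G_{p-1}^N\big)=\tfrac1N\,\bQ_{p,N}(X_{p-1}^j,dy).
\end{equation}
If all weights vanish, the parents are drawn uniformly; under our assumptions this does not happen w.h.p. Finally, $\gamma_p^N:=\eta_p^N\prod_{q<p}\eta_q^N(G_{q,N})$.

\subsection{Assumptions}

The following conditions are understood for every $p<n$. For $f\in\Bb(E_{p+1})$, let
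$$\omega_{p,\delta}f(x):=\sup_{\rho(z,z_p^*)\le\delta}|Q_{p+1,z}f(x)-Q_{p+1}f(x)|.$$

\begin{assumption}\label{A1}
$\rho(Z_p^N,z_p^*)=\op(1)$ and, for each $f$, $\eta_p(\omega_{p,\delta}f)\to0$ as $\delta\to0$.
\end{assumption}

\begin{assumption}\label{A2}
$\rho(Z_p^N,z_p^*)=\Op(N^{-1/2})$ and, for each $f$, $\eta_p(\omega_{p,\delta}f)=\mathscr O(\delta)$ as $\delta\to0$.
\end{assumption}

For the CLTs we use brackets. No rate is required of the parameters.

\begin{assumption}\label{A3}
$\rho(Z_p^N,z_p^*)=\op(1)$. Moreover, there are $\kappa\in(0,1]$, a $\rho$-ball $\mathcal U_p$ centered at $z_p^*$, and a kernel $R_{p+1}$ with $R_{p+1}1$ bounded, with the following property. For all $z\in\mathcal U_p$ and $\delta\in(0,1]$, there are nonnegative kernels $Q^-\le Q^+\le R_{p+1}$ such that
$$Q^-\le Q_{p+1,z'}\le Q^+\quad\text{for all }z'\in\mathcal U_p\text{ with }\rho(z,z')\le\delta,\qquad \lambda_p(Q^+-Q^-)(1)\le C\delta^\kappa,$$
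where $\lambda_p:=\eta_0R_1\cdots R_p$.
\end{assumption}

Since $\gamma_p\le\lambda_p$ and $\omega_{p,\delta}f\le\|f\|_\infty(Q^+-Q^-)1$ for the bracket at $z_p^*$, \A{A3} implies \A{A1}. If $\kappa=1$, it also implies the second half of \A{A2}.

\begin{assumption}\label{A4}
$\mathcal Z=\R^d$ with $\iota$ the identity, $Z_p^N=\eta_p^N(\zeta_p)$ and $z_p^*=\eta_p(\zeta_p)$ for a bounded Borel map $\zeta_p:E_p\to\R^d$. For each $f\in\Bb(E_{p+1})$ there is a bounded $\dot Q_{p+1}f:E_p\to\R^d$ such that
$$\big\|Q_{p+1,z}f-Q_{p+1}f-\langle\dot Q_{p+1}f,z-z_p^*\rangle\big\|_\infty=o(|z-z_p^*|).$$
\end{assumption}

The hypotheses of \cite{DG} consist of \A{A4}, strict positivity of the weights, and the stability condition $\eta_p(\dot Q_{p+1}f)=0$ for all $f$. We will see in Section \ref{sec:families} that, for parameters of the form $\eta_p^N(\zeta_p)$, the conditions on $Z_p^N$ in \A{A1} and \A{A2} follow from those on the kernels. In particular, \A{A4} implies \A{A2}.

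\subsection{Central limit theorems}

Our first CLT says that, around the target selected by its own parameters, an adaptive algorithm fluctuates like the limiting one.

\begin{theorem}\label{thm:clt}
Assume \A{A3}. For any $f\in\Bb(E_n)$,
$$\sqrt N\big(\gamma_n^N(f)-\gamma_n^{\bZ}(f)\big)\tod\mathcal N\big(0,\sigma^2_{\gamma_n}(f)\big),\qquad \sqrt N\big(\eta_n^N(f)-\eta_n^{\bZ}(f)\big)\tod\mathcal N\big(0,\sigma^2_{\eta_n}(\bar f)\big).$$
\end{theorem}

Many algorithms are designed so that the final target does not depend on the tuning. The centering is then deterministic, even if the stability condition fails at each step. AMS is one example. Another is tempering of a bounded energy $\mathsf V$, with weights $e^{-(\beta_{p+1}-\beta_p)\mathsf V}$, Metropolis kernels with a fixed proposal, $\beta_0=0$ and $\beta_n=1$. There $z_p=(\beta_p,\beta_{p+1})$, the weights and acceptance probabilities are uniformly Lipschitz in the temperatures, and $\gamma_n^{\bZ}=e^{-\mathsf V}\eta_0$. So the theorem applies to any rule whose temperatures converge in probability.

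In general, the fluctuations of $\bZ$ contribute to the variance. Under \A{A4}, put $D_p(\phi):=\eta_{p-1}(\dot Q_p\phi)/\eta_{p-1}(G_{p-1})\in\R^d$ and define, backward from $g_n:=f$,
\begin{equation}\label{eq:g}
c_p:=D_{p+1}(g_{p+1}),\qquad g_p:=\bQ_{p+1}g_{p+1}+\langle c_p,\zeta_p-z_p^*\rangle,\qquad \varsigma_n^2(f):=\sum_{p=0}^n\Var_{\eta_p}(g_p).
\end{equation}
The next result is due to Beskos \emph{et al.} \cite{BJKT} under slightly stronger hypotheses. Their argument extends to \A{A4}, and we recall it in Section \ref{sec:pfcorr}.

\begin{theorem}\label{thm:bjkt}
Assume \A{A4}. For any $f\in\Bb(E_n)$,
$$\sqrt N\big(\gamma_n^N(f)-\gamma_n(f)\big)\tod\mathcal N\big(0,\gamma_n(1)^2\varsigma_n^2(f)\big),\qquad \sqrt N\big(\eta_n^N(f)-\eta_n(f)\big)\tod\mathcal N\big(0,\varsigma_n^2(\bar f)\big).$$
\end{theorem}

\section{Variance estimations}

\subsection{Disjoint ancestral lines estimator}

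Let $e_p^i$ be the index of the ancestor of $X_p^i$ at level $0$. The estimator of \cite{LW} is
$$V_n^N(f):=\eta_n^N(f)^2-\frac{N^{n-1}}{(N-1)^{n+1}}\sum_{i,j:\,e_n^i\ne e_n^j}f(X_n^i)f(X_n^j).$$
The \emph{family} of $e$ at level $p$ is the point measure $\mu_p^e:=\sum_{i:\,e_p^i=e}\delta_{X_p^i}$. Define
$$\Pi^N_{p,q}(f,g):=\frac1N\sum_{e=1}^N\mu_p^e(f)\mu_q^e(g),\qquad \Pi_{p,q}(f,g):=\sum_{k=0}^{p\wedge q}\eta_k\big(\bQ_{k,p}f\ \bQ_{k,q}g\big).$$
The sum in $V_n^N(f)$ equals $N^2\eta_n^N(f)^2-N\Pi^N_{n,n}(f,f)$. Hence, with $k_N:=(N/(N-1))^{n+1}$,
\begin{equation}\label{eq:id}
NV_n^N(f)=k_N\Pi^N_{n,n}(f,f)-N(k_N-1)\eta_n^N(f)^2,
\end{equation}
to be compared with $\sigma^2_{\eta_n}(f)=\Pi_{n,n}(f,f)-(n+1)\eta_n(f)^2$. Here is our main result.

\begin{theorem}\label{thm:main}
Let $f\in\Bb(E_n)$. Under \A{A1}, the errors
$$\mathcal E_\gamma^N:=N\gamma_n^N(1)^2V_n^N(f)-\sigma^2_{\gamma_n}(f),\qquad \mathcal E_\eta^N:=NV_n^N\big(f-\eta_n^N(f)\big)-\sigma^2_{\eta_n}(\bar f)$$
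tend to zero in probability. Under \A{A2}, both are $\Op(N^{-1/2})$.
\end{theorem}

Since \A{A4} implies \A{A2}, this contains \cite[Theorem 3.3]{DG}. The proof is in Section \ref{sec:families}.

\subsection{Fluctuations of the estimator}

Let $(W_p)_{p\le n}$ be the following branching process. First, $W_0=\delta_X$ with $X\sim\eta_0$. Then, given the past, $W_p$ is a Poisson point measure with intensity $W_{p-1}\bQ_p$. Put $v_p(f,g):=\eta_p(\bQ_{p,n}f\,\bQ_{p,n}g)$ and
\begin{align*}
\Lambda&:=\sum_{p<n}W_p\Big(\frac{G_p}{\eta_p(G_p)}-1\Big),\qquad
\Xi(f,g):=W_n(f)W_n(g)+\sum_{p=0}^nv_p(f,g)\big(W_p(1)-2W_n(1)\big),\\
\Psi_\gamma&:=\gamma_n(1)^2\big\{\Xi(f,f)-2(n+1)\eta_n(f)W_n(\bar f)+2\sigma^2_{\eta_n}(f)\Lambda\big\},\\
\Psi_\eta&:=\Xi(\bar f,\bar f)-2\Pi_{n,n}(\bar f,1)W_n(\bar f).
\end{align*}

\begin{theorem}\label{thm:fluct}
Assume \A{A3} and $n\ge1$. For any $f\in\Bb(E_n)$,
\begin{align*}
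\sqrt N\Big(N\gamma_n^N(1)^2V_n^N(f)-\sigma^2_{\gamma_n^{\bZ}}(f)\Big)&\tod\mathcal N(0,\Var\,\Psi_\gamma),\\
\sqrt N\Big(NV_n^N\big(f-\eta_n^N(f)\big)-\sigma^2_{\eta_n^{\bZ}}\big(f-\eta_n^{\bZ}(f)\big)\Big)&\tod\mathcal N(0,\Var\,\Psi_\eta).
\end{align*}
Let $\tau_\gamma:=\gamma_n(1)^2\eta_n(f^2)$ and $\tau_\eta:=\eta_n(\bar f^2)$. For $\bullet\in\{\gamma,\eta\}$ we have $\Var\,\Psi_\bullet\ge2\tau_\bullet^2$. If $\tau_\bullet>0$, then for all $\epsilon>0$,
\begin{equation}\label{eq:anti}
\limsup_{N\to\infty}\Prob\big(\sqrt N\,|\mathcal E_\bullet^N|\le\epsilon\tau_\bullet\big)\le\epsilon/\sqrt\pi.
\end{equation}
\end{theorem}

Thus, under \A{A2} and \A{A3}, the error is exactly of order $N^{-1/2}$ for every nondegenerate $f$. The proof is in Section \ref{sec:pfclt}.

\subsection{Adaptive Multilevel Splitting}

Let $\eta$ be a probability measure on a Polish space $E$, and let $S:E\to\R$ be a Borel score whose law under $\eta$ has no atom. Let $L^\star$ be a threshold with $P:=\eta(S\ge L^\star)\in(0,1)$. We want to estimate $\eta(f)$, where $f\in\Bb(E)$ vanishes on $\{S<L^\star\}$. Fix $\alpha\in(0,1)$, an integer $k\ge1$ and $\eta$-reversible Markov kernels $K_p$, and set
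$$K_{p,L}(x,dy):=K_p(x,dy)\one_{S(y)\ge L}+K_p(x,\{S<L\})\,\delta_x(dy).$$

The algorithm is that of \cite{CG}, with $k$ moves per level, and it starts from $N$ independent samples of $\eta$. At level $p$, each particle $x$ receives a fresh uniform label $u\in[0,1]$, and the pairs $(S(x),u)$ are ranked lexicographically. Let $Z_p^N=(L_p^N,U_p^N)$ be the $(\lceil N\alpha\rceil+1)$-th largest pair. If $L_p^N\ge L^\star$, stop and put $\hat n:=p$. Otherwise, draw $N$ parents uniformly with replacement among the $\lceil N\alpha\rceil$ best particles, and move them independently with $(K_{p+1,L_p^N})^k$. The outputs are
$$\widehat E:=\alpha^{\hat n}\eta^N_{\hat n}(f),\qquad \widehat\sigma^2:=N\alpha^{2\hat n}V^N_{\hat n}(f).$$
The limiting model uses levels $L_p$ such that $\eta(S\ge L_p)=\alpha^{p+1}$.

\begin{theorem}\label{thm:ams}
Define $n$ by $\alpha^{n+1}\le P<\alpha^n$. If $P=\alpha^{n+1}$, suppose that $f=\one_{S\ge L^\star}$. Then
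$$\sqrt N\big(\widehat E-\eta(f)\big)\tod\mathcal N\big(0,\sigma^2_{\gamma_n}(f)\big),\qquad \widehat\sigma^2-\sigma^2_{\gamma_n}(f)=\Op(N^{-1/2}).$$
If $\eta(f^2)>0$, then $\sqrt N(\widehat E-\eta(f))/\widehat\sigma$ is asymptotically standard normal.
\end{theorem}

The CLT was proved in \cite{CG} for $E$ Euclidean, $S$ Lipschitz, and $P$ not a power of $\alpha$. That proof also assumes that the density of $S$ is positive and continuous at the levels, and that certain integrals of the kernels over level sets are regular. Theorem \ref{thm:ams} needs none of this, and it gives a confidence interval for every value of $P$. It is proved in Section \ref{sec:pfams}.

\subsection{Corrected estimator}

Under \A{A4}, Theorem \ref{thm:main} shows that $NV_n^N(f)$ converges to $\sigma^2_{\eta_n}(f)$, whereas the true variance is $\varsigma_n^2(f)$. To correct it, we attach to each particle a mark $s_p^i:=s_p^N\big(X_{p-1}^{A_{p-1}^i},X_p^i\big)\in\R^d$, specified below, and we run the recursion \eqref{eq:g} on the genealogical tree.

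\begin{definition}
Set $Y_n^i:=f(X_n^i)$ and, for $p=n-1,\dots,0$,
$$\hat c_p:=\frac1N\sum_{j=1}^Ns_{p+1}^jY_{p+1}^j,\qquad Y_p^i:=\sum_{j:\,A_p^j=i}Y_{p+1}^j+\big\langle\hat c_p,\zeta_p(X_p^i)-Z_p^N\big\rangle.$$
The corrected estimator is
$$\widehat V_n^N(f):=\frac1N\sum_{i=1}^N(Y_0^i)^2-(n+1)\eta_n^N(f)^2.$$
\end{definition}

Given the marks, this takes $\mathscr O(ndN)$ operations and no further simulation. Let $\ell_p(z,z';x,\cdot)$ be a jointly Borel density, with respect to $Q_{p,z}(x,\cdot)$, of the absolutely continuous part of $Q_{p,z'}(x,\cdot)$. Let $(\mathbf e_j)$ be the canonical basis of $\R^d$.

\begin{theorem}\label{thm:corr}
Assume \A{A4}, let $f\in\Bb(E_n)$, and consider the errors
$$\gamma_n^N(1)^2\,\widehat V_n^N(f)-\gamma_n(1)^2\varsigma_n^2(f)\qquad\text{and}\qquad\widehat V_n^N\big(f-\eta_n^N(f)\big)-\varsigma_n^2(\bar f).$$
\begin{enumerate}
\item[(i)] Let $\epsilon_N\to0$ with $\sqrt N\epsilon_N\to\infty$. Both errors tend to zero in probability if the marks have coordinates
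$$s_p^N(x,y)_j:=\epsilon_N^{-1}\Big(\min\big\{\ell_p(Z_{p-1}^N,Z_{p-1}^N+\epsilon_N\mathbf e_j;x,y),\,2\big\}-1\Big).$$
\item[(ii)] Suppose that there are Borel functions $s_{p,z}(x,y)\in\R^d$ such that, for $z$ near $z_{p-1}^*$ and each $\phi\in\Bb(E_p)$, uniformly in $x$,
$$\int|s_{p,z}(x,y)|^2Q_{p,z}(x,dy)\le C,\qquad \int s_{p,z}(x,y)\phi(y)Q_{p,z}(x,dy)=\dot Q_p\phi(x)+\mathscr O(|z-z_{p-1}^*|).$$
Both errors are $\Op(N^{-1/2})$ if $s_p^N:=s_{p,Z_{p-1}^N}$.
\end{enumerate}
\end{theorem}

In (ii), one should think of $s_{p,z}$ as the gradient in $z$ of the log-density of $Q_{p,z}$. The conditions then say that the Fisher information is bounded and that the derivative is Lipschitz.

The marks use information on the kernels beyond the output of the run, and the rate in (ii) uses more regularity than \A{A4}. Both are unavoidable, as a two-state model shows. Take $n=d=1$, $E_0=E_1=\{-1,1\}$, $G\equiv1$ and $\zeta_0(x)=f(x)=x$. Let $\eta_0$ have mean $a\in[-\frac12,\frac12]$, and let $M_{1,z}(x,\cdot)$ have mean $m(z)$, where $m$ is $C^1$ and $|m|\le\frac12$. Then \A{A4} holds, and the true variance is
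\begin{equation}\label{eq:toy}
\varsigma^2(a):=\varsigma_1^2(f)=\varsigma_1^2(\bar f)=1-m(a)^2+(1-a^2)m'(a)^2.
\end{equation}
A \emph{statistic} is a function of all the particles and parent indices.

\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item[(i)] Let $a=0$. The choices $m=0$ and $m=\frac12\sin$ give true variances $1$ and $5/4$. Every sequence of statistics that converges in probability to $1$ in the first model also converges to $1$ in the second.
\item[(ii)] For every positive sequence $w_N\to0$ there is a function $m$ such that no sequence of statistics $T_N$, even one that depends on $m$, satisfies $T_N-\varsigma^2(a)=\Op(w_N)$ for every $a\in[-\frac12,\frac12]$.
\end{enumerate}
\end{theorem}

\section{Proofs}

We often use the conditional Markov inequality in the following form. If $Y_N\ge0$, and $\E[Y_N\mid\G_p^N]\le B_N=\Op(b_N)$ on a $\G_p^N$-measurable event that holds w.h.p., then $Y_N=\Op(b_N)$.

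\subsection{Proof of Theorem \ref{thm:main}}\label{sec:families}

In this section, $\rem$ denotes a remainder that is $\op(1)$ under \A{A1} and $\Op(N^{-1/2})$ under \A{A2}. Since $\mu_0^e(1)=1$, we have $\Pi^N_{p,0}(f,1)=\eta_p^N(f)$ and $\Pi_{p,0}(f,1)=\eta_p(f)$.

\begin{proposition}\label{prop:fam}
Let $p\le n$, and assume \A{A1} or \A{A2} for the indices smaller than $p$. For $q\le p$, $f\in\Bb(E_p)$ and $g\in\Bb(E_q)$,
$$\Pi^N_{p,q}(f,g)=\Pi_{p,q}(f,g)+\rem,\qquad \eta^N_{p-1}(G_{p-1,N})=\eta_{p-1}(G_{p-1})+\rem\quad(p\ge1).$$
Under \A{A2}, $f$ and $g$ may be deterministic, uniformly bounded sequences indexed by $N$.
\end{proposition}

\begin{proof}
Put $m_p^e:=\mu_p^e(1)$ and $J_p:=\frac1N\sum_e(m_p^e)^3$. We prove the statement by induction, together with $J_p=\Op(1)$. At level $0$ it is Chebyshev's inequality. Let $p\ge1$ and suppose that it holds at the previous levels.

\medskip\noindent\emph{Step 1: replacing the kernel.} We claim that, for $q\le p-1$,
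\begin{equation}\label{eq:replace}
\Pi^N_{p-1,q}\big(|Q_{p,N}f-Q_pf|,1\big)=\rem.
\end{equation}
On $\{\rho(Z_{p-1}^N,z_{p-1}^*)\le\delta\}$, the left side is at most $\Pi^N_{p-1,q}(\omega_{p-1,\delta}f,1)$. We have $\Pi_{p-1,q}(\psi,1)\le C\eta_{p-1}(\psi)$ for $\psi\ge0$. So the induction hypothesis bounds this by $C\eta_{p-1}(\omega_{p-1,\delta}f)+\rem$. Under \A{A1}, let $N\to\infty$ and then $\delta\to0$.

Under \A{A2}, the maps $f\mapsto\eta_{p-1}(\omega_{p-1,\delta}f)/\delta$, for $0<\delta\le1$, form a pointwise bounded family of continuous seminorms on $\Bb(E_p)$. By the uniform boundedness principle, $\eta_{p-1}(\omega_{p-1,\delta}f)\le C\delta\|f\|_\infty$. Take $\delta=b/\sqrt N$, so that $\omega_{p-1,\delta}f$ is a deterministic bounded sequence. As $b$ is arbitrarily large, \eqref{eq:replace} follows.

With $q=0$ and $f=1$, this gives the assertion on $\eta^N_{p-1}(G_{p-1,N})$. Hence \eqref{eq:replace} also holds with $\bQ_{p,N}$ and $\bQ_p$. We now work on the event $\{\eta^N_{p-1}(G_{p-1,N})\ge\eta_{p-1}(G_{p-1})/2\}$, which holds w.h.p.\ and on which $\bQ_{p,N}1\le C$. Means and variances below are conditional on $\G_{p-1}^N$.

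\medskip\noindent\emph{Step 2: family sizes.} By \eqref{eq:law}, a new particle belongs to family $e$ with probability
$$\pi_e:=\mu_{p-1}^e(\bQ_{p,N}1)/N\le Cm_{p-1}^e/N.$$
So $m_p^e$ is binomial, with third moment at most $N\pi_e+3(N\pi_e)^2+(N\pi_e)^3\le C(m_{p-1}^e)^3$. Therefore $J_p=\Op(1)$.

\medskip\noindent\emph{Step 3: the case $q<p$.} Here $\Pi^N_{p,q}(f,g)=\frac1N\sum_if(X_p^i)\mu_q^{e_p^i}(g)$ is an average of conditionally i.i.d.\ terms. Its variance is at most
$$\frac CN\sum_e\pi_e(m_q^e)^2\le\frac CN(J_{p-1}+J_q).$$
Its mean is $\Pi^N_{p-1,q}(\bQ_{p,N}f,g)$. By Step 1 and the induction hypothesis, this equals $\Pi_{p-1,q}(\bQ_pf,g)+\rem=\Pi_{p,q}(f,g)+\rem$. In particular, $\eta_p^N(f)=\eta_p(f)+\rem$.

\medskip\noindent\emph{Step 4: the case $q=p$.} Write
$$\Pi^N_{p,p}(f,g)=\eta_p^N(fg)+\frac1N\sum_{i\ne j}H_{ij},\qquad H_{ij}:=\one_{e_p^i=e_p^j}f(X_p^i)g(X_p^j).$$
The last term has mean $\frac{N-1}N\Pi^N_{p-1,p-1}(\bQ_{p,N}f,\bQ_{p,N}g)$. The covariance of $H_{ij}$ and $H_{kl}$ vanishes if the two pairs are disjoint. It is at most $C\sum_e\pi_e^2$ if they share two indices. It is at most $C\sum_e\pi_e^3$ if they share one, because $(\sum_e\pi_e^2)^2\le\sum_e\pi_e^3$. So the variance is at most
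$$\frac C{N^2}\Big(N^2\sum_e\pi_e^2+N^3\sum_e\pi_e^3\Big)\le\frac CNJ_{p-1}.$$
Applying Step 1 to each argument, we obtain
$$\Pi^N_{p,p}(f,g)=\eta_p(fg)+\Pi_{p-1,p-1}(\bQ_pf,\bQ_pg)+\rem=\Pi_{p,p}(f,g)+\rem.\qedhere$$
\end{proof}

The statement at level $p$ does not involve $Z_p^N$. So if $Z_p^N=\eta_p^N(\zeta_p)$, the condition on $Z_p^N$ in \A{A1} or \A{A2} follows by induction, as announced. Also, by a diagonal extraction, the last assertion of the proposition gives, under \A{A2},
\begin{equation}\label{eq:unif}
\lim_{b\to\infty}\ \limsup_{N\to\infty}\ \sup_{\|f\|_\infty\le1}\Prob\big(\sqrt N\,|\eta_p^N(f)-\eta_p(f)|>b\big)=0.
\end{equation}

To prove Theorem \ref{thm:main}, note that $k_N=1+(n+1)/N+\mathscr O(N^{-2})$. So \eqref{eq:id} becomes
\begin{equation}\label{eq:id2}
NV_n^N(f)=\Pi^N_{n,n}(f,f)-(n+1)\eta_n^N(f)^2+\Op(1/N),
\end{equation}
and this remains true with $f-\eta_n^N(f)$ in place of $f$. The theorem now follows from Proposition \ref{prop:fam}, the bilinearity of $\Pi^N_{n,n}$, and $\gamma_n^N(1)=\gamma_n(1)+\rem$.\qed

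\subsection{Proofs of Theorems \ref{thm:clt} and \ref{thm:fluct}}\label{sec:pfclt}

We use Proposition \ref{prop:forest} of the Appendix. It realizes the particle system together with $N$ i.i.d.\ copies $W^e$ of $W$. For a functional $F$ of $W$, write $\Delta_N(F):=\frac1N\sum_eF(W^e)-\E F$. All the functionals below have moments of every order, so $\Delta_N(F)=\Op(N^{-1/2})$.

Taking $f=1$ in \eqref{eq:Fa} gives $a_p\simeq1-\Delta_N(W_p(1))$. Substituting this in \eqref{eq:Fa}--\eqref{eq:Fc}, and using Proposition \ref{prop:forest}(ii), we get
\begin{align}
\eta_p^N(f)-\eta_p^{\bZ}(f)&\simeq\Delta_N\big(W_p(f-\eta_p(f))\big),\label{eq:e1}\\
\gamma_n^N(1)/\gamma_n^{\bZ}(1)-1&\simeq\Delta_N(\Lambda),\label{eq:e2}\\
\Pi^N_{n,n}(f,g)-\Pi^{\bZ}_{n,n}(f,g)&\simeq\Delta_N\big(\Xi(f,g)\big).\label{eq:e3}
\end{align}
For \eqref{eq:e2} we multiplied the expansions \eqref{eq:Fb} over $p<n$. For \eqref{eq:e3} we used $a_n^2/a_p\simeq1+\Delta_N(W_p(1)-2W_n(1))$.

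\medskip\noindent\emph{Proof of Theorem \ref{thm:clt}.} Put $\xi_0(\phi):=W_0(\phi)-\eta_0(\phi)$ and $\xi_p(\phi):=W_p(\phi)-W_{p-1}(\bQ_p\phi)$. Telescoping gives $\sum_p\xi_p(\bQ_{p,n}f)=W_n(f)-\eta_n(f)$ and $\sum_p\xi_p(1)=W_n(1)-1-\Lambda$. Hence, by \eqref{eq:e1} and \eqref{eq:e2},
\begin{equation}\label{eq:lin}
\frac{\gamma_n^N(f)-\gamma_n^{\bZ}(f)}{\gamma_n(1)}\simeq\Delta_N\big(W_n(\bar f)+\eta_n(f)\Lambda\big)=\Delta_N\Big(\sum_{p=0}^n\xi_p\big(\bQ_{p,n}f-\eta_n(f)\big)\Big).
\end{equation}
The terms of the last sum are martingale differences. Since $\E W_p=\eta_p$, their variances are $\Var_{\eta_p}(\bQ_{p,n}f)$. The i.i.d.\ CLT gives the first claim. The same identity applied to $\bar f$ shows that $\Var\,W_n(\bar f)=\sigma^2_{\eta_n}(\bar f)$, so \eqref{eq:e1} gives the second.\qed

\medskip\noindent\emph{Proof of Theorem \ref{thm:fluct}.} By \eqref{eq:id2}, \eqref{eq:e1} and \eqref{eq:e3},
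$$NV_n^N(f)-\sigma^2_{\eta_n^{\bZ}}(f)\simeq\Delta_N\big(\Xi(f,f)-2(n+1)\eta_n(f)W_n(\bar f)\big).$$
With \eqref{eq:e2}, the first quantity in the theorem is therefore $\sqrt N\Delta_N(\Psi_\gamma)+\op(1)$. Next, let $f^{\bZ}:=f-\eta_n^{\bZ}(f)$. By \eqref{eq:id2} and bilinearity,
$$NV_n^N\big(f-\eta_n^N(f)\big)\simeq\Pi^N_{n,n}(f^{\bZ},f^{\bZ})-2\big(\eta_n^N(f)-\eta_n^{\bZ}(f)\big)\Pi^N_{n,n}(f^{\bZ},1).$$
Apply \eqref{eq:e3} to the pairs formed from $f$ and $1$, and use \eqref{eq:e1}. The second quantity is then $\sqrt N\Delta_N(\Psi_\eta)+\op(1)$. This proves both CLTs.

Each $\Psi_\bullet$ has the form $W_n(g)^2+W_n(\psi)$ plus a function of $W_0,\dots,W_{n-1}$, where $g$ and $\psi$ are bounded and $\eta_n(g^2)=\tau_\bullet$. For a Poisson measure $W_n$ with finite intensity $\nu$,
$$\Var\big(W_n(g)^2+W_n(\psi)\big)=2\nu(g^2)^2+\nu\big((g^2+2\nu(g)g+\psi)^2\big).$$
Take $\nu=W_{n-1}\bQ_n$. Jensen's inequality gives
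$$\Var\,\Psi_\bullet\ge v:=\E\big[\Var(\Psi_\bullet\mid W_0,\dots,W_{n-1})\big]\ge2\tau_\bullet^2.$$

Finally, let $\mathscr H_N$ be the $\sigma$-field of Proposition \ref{prop:forest}(iii), and write $\Psi^e:=\Psi_\bullet(W^e)$. The random centerings in the theorem are $\mathscr H_N$-measurable. So
$$\sqrt N\,\mathcal E_\bullet^N=B_N+\frac1{\sqrt N}\sum_e\big(\Psi^e-\E[\Psi^e\mid\mathscr H_N]\big)+\op(1),$$
with $B_N$ measurable with respect to $\mathscr H_N$. The summands are conditionally independent. By the law of large numbers, their average conditional variance tends to $v$, and their average conditional third absolute moment is $\Op(1)$. By the Berry--Esseen theorem, the conditional distribution function of the normalized sum converges uniformly, in probability, to that of $\mathcal N(0,v)$. This law has density at most $1/(2\sqrt\pi\,\tau_\bullet)$, which gives \eqref{eq:anti}.\qed

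\subsection{Proof of Theorem \ref{thm:ams}}\label{sec:pfams}

For the analysis, we let the algorithm run to level $n+1$ without stopping. It fits our framework with $E_p=E\times[0,1]$ and $\mathcal Z=\R\times[0,1]$. For $z=(L,u')$, take $\iota(z):=\eta(S\ge L)$ and $G_z(x,u):=\one_{(S(x),u)>z}$, and let $M_{p,z}$ be $(K_{p,L})^k$ followed by a fresh label. The reference parameters are $z_p^*:=(L_p,0)$. We omit the labels from the notation for measures and kernels.

\medskip\noindent\emph{Brackets.} Since $S$ has no atom, for $0<a\le b<1$ the set $\{L:\eta(S\ge L)\in[a,b]\}$ is a compact interval $[l,l']$, and $\eta(l\le S\le l')=b-a$. For $L$ in this interval, $K_{p,L}$ lies between
\begin{align*}
K^-(x,dy)&:=K_p(x,dy)\one_{S(y)\ge l'}+K_p(x,\{S<l\})\delta_x(dy),\\
K^+(x,dy)&:=K_p(x,dy)\one_{S(y)\ge l}+K_p(x,\{S<l'\})\delta_x(dy).
\end{align*}
Take $Q^-:=\one_{S>l'}(K^-)^k$, $Q^+:=\one_{S\ge l}(K^+)^k$ and $R_p:=(K_p+\mathrm{Id})^k$. Since $\eta K_p=\eta$, we have $\lambda_p=2^{kp}\eta$ and $\eta(K^+-K^-)(1)=2(b-a)$. Telescoping, with $K^\pm\le K_p+\mathrm{Id}$, gives $\lambda_{p-1}(Q^+-Q^-)(1)\le C(b-a)$. So the kernel conditions in \A{A3} hold with $\kappa=1$, and hence so do those in \A{A2}.

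\medskip\noindent\emph{Targets.} By reversibility, $K_{p,L}$ preserves the measure $\one_{S\ge L}\,\eta$. So, whenever the levels $L'_0,\dots,L'_{p-1}$ of $\bz$ increase,
\begin{equation}\label{eq:target}
\gamma_p^{\bz}=\one_{S\ge L'_{p-1}}\,\eta.
\end{equation}

\medskip\noindent\emph{Levels.} We show by induction that $\iota(Z_p^N)-\alpha^{p+1}=\Op(N^{-1/2})$. If this holds for the indices smaller than $p$, then \eqref{eq:unif} holds at level $p$. Choose $l_\pm$ with $\eta(S\ge l_\pm)=\alpha^{p+1}\mp b/\sqrt N$. For large $N$, \eqref{eq:target} gives $\eta_p(S\ge l_\pm)=\alpha\mp\alpha^{-p}b/\sqrt N$. By \eqref{eq:unif}, with probability arbitrarily close to one when $b$ and then $N$ are large,
$$\eta_p^N(S\ge l_+)<\alpha\qquad\text{and}\qquad\eta_p^N(S\ge l_-)>\alpha+2/N.$$
These inequalities imply $l_-\le L_p^N<l_+$, which completes the induction. Thus \A{A2} and \A{A3} hold.

\medskip\noindent\emph{Conclusion.} We have $\gamma_p^N(1)=(\lceil N\alpha\rceil/N)^p=\alpha^p+\mathscr O(1/N)$. The levels increase w.h.p., and $L^N_{\hat n-1}<L^\star$ if $\hat n\ge1$. So \eqref{eq:target} gives $\gamma_{\hat n}^{\bZ}(f)=\eta(f)$ w.h.p. If $P>\alpha^{n+1}$, then $\hat n=n$ w.h.p., and Theorems \ref{thm:clt} and \ref{thm:main} give the two limits.

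If $P=\alpha^{n+1}$, then $\hat n\in\{n,n+1\}$ w.h.p., and we may take $L_n=L^\star$. In this case $f=1$ almost surely under $\eta_{n+1}$, and $\bQ_{n+1}f=f/\alpha$ almost surely under $\eta_n$. So the variable $\gamma_m(1)\sum_{p\le m}\xi_p(\bQ_{p,m}f-\eta_m(f))$ is almost surely the same for $m=n$ and $m=n+1$. In particular, $\sigma^2_{\gamma_{n+1}}(f)=\sigma^2_{\gamma_n}(f)$. The expansion \eqref{eq:lin} holds at both horizons with the same trees, so the CLT holds at the random horizon $\hat n$. Theorem \ref{thm:main}, used at both horizons, gives the rate.

Lastly, $f$ vanishes on a set of $\eta_n$-probability $1-P/\alpha^n>0$. If $\eta(f^2)>0$, it follows that $\sigma^2_{\eta_n}(f)\ge\Var_{\eta_n}(f)>0$, and Slutsky's lemma applies.\qed

\subsection{Proofs of Theorems \ref{thm:bjkt} and \ref{thm:corr}}\label{sec:pfcorr}

We assume \A{A4}, so Proposition \ref{prop:fam} holds with $\rem=\Op(N^{-1/2})$. For each $\phi$, the quotient $|Q_{p,z}\phi(x)-Q_p\phi(x)|/|z-z^*_{p-1}|$ is bounded in $(x,z)$. The uniform boundedness principle gives
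\begin{equation}\label{eq:tv}
\sup_x\|Q_{p,z}(x,\cdot)-Q_p(x,\cdot)\|\le C|z-z_{p-1}^*|.
\end{equation}

\noindent\emph{Proof of Theorem \ref{thm:bjkt}.} Let $\tilde\gamma_p^N:=\gamma_p^N/\gamma_p(1)$ and $\mathcal I_p:=(\eta_p^N-\eta_{p-1}^N\bQ_{p,N})(g_p)$, with $\mathcal I_0:=(\eta_0^N-\eta_0)(g_0)$. By \A{A4},
$$\frac{\eta_{p-1}^N(Q_{p,N}g_p)}{\eta_{p-1}(G_{p-1})}\simeq\eta_{p-1}^N(\bQ_pg_p)+\langle c_{p-1},Z_{p-1}^N-z_{p-1}^*\rangle=\eta_{p-1}^N(g_{p-1}).$$
Hence $\tilde\gamma_p^N(g_p)\simeq\tilde\gamma_{p-1}^N(g_{p-1})+\tilde\gamma_p^N(1)\mathcal I_p$. Since $\eta_p(g_p)=\eta_n(f)$ for all $p$, we get $\tilde\gamma_n^N(f)-\eta_n(f)\simeq\sum_p\mathcal I_p$. Given $\G_{p-1}^N$, $\mathcal I_p$ is an average of centered bounded i.i.d.\ variables whose variance tends to $\Var_{\eta_p}(g_p)$ in probability. So the conditional characteristic function of $\sqrt N\mathcal I_p$ converges in probability to the corresponding Gaussian one. Successive conditioning proves the first claim. The second follows from $\eta_n^N(f)-\eta_n(f)=\gamma_n^N(\bar f)/\gamma_n^N(1)$.\qed

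\medskip
The next lemma shows that truncating the likelihood ratios costs nothing at first order.

\begin{lemma}\label{lem:trunc}
For every $x$, $\ \big\|\big(Q_{p,z}(x,\cdot)-2Q_p(x,\cdot)\big)^+\big\|=o(|z-z_{p-1}^*|)$.
\end{lemma}

\begin{proof}
Write $Q_z$, $Q$ and $z^*$ for $Q_{p,z}(x,\cdot)$, $Q_p(x,\cdot)$ and $z^*_{p-1}$. By passing to subsequences, it suffices to consider $z_k\to z^*$ such that $\delta_k:=|z_k-z^*|$ is summable and $(z_k-z^*)/\delta_k$ converges. By \A{A4}, the measures $\nu_k:=(Q_{z_k}-Q)/\delta_k$ then converge on every Borel set.

Let $B_k$ be a positive set in the Hahn decomposition of $Q_{z_k}-2Q$. The norm to be bounded is at most $\delta_k\nu_k(B_k)$. Moreover, $Q(B_k)\le\delta_k\nu_k(B_k)\le C\delta_k$ by \eqref{eq:tv}. So $B:=\limsup_kB_k$ satisfies $Q(B)=0$. The nonnegative function $z\mapsto Q_z(B)$ has a minimum at $z^*$, where its derivative must vanish. Hence $0\le\nu_k(B_k\cap B)\le\nu_k(B)\to0$.

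The Vitali--Hahn--Saks theorem \cite[III.7.2]{DS} states that a setwise convergent sequence of finite signed measures is uniformly absolutely continuous with respect to any finite measure dominating all of them. Since $B_k\setminus B\subset(\bigcup_{j\ge k}B_j)\setminus B$, which decreases to the empty set, we obtain $\nu_k(B_k\setminus B)\to0$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:corr}.} Now $\rem$ denotes a remainder that is $\op(1)$ in case (i) and $\Op(N^{-1/2})$ in case (ii). Put $b_N:=\epsilon_N^{-2}$ in case (i) and $b_N:=1$ in case (ii). Then $\sqrt{b_N/N}=\rem$, and $\sup_xQ_{p,N}(|s_p^N|^2)(x)\le Cb_N$ w.h.p.

\medskip\noindent\emph{Step 1: the mean of the marks.} We claim that, for $\phi\in\Bb(E_p)$,
\begin{equation}\label{eq:bias}
\eta_{p-1}^N\big(\bQ_{p,N}(s_p^N\phi)\big)=D_p(\phi)+\rem.
\end{equation}
In case (ii), this follows from the hypothesis and Proposition \ref{prop:fam}. In case (i), write $Z:=Z_{p-1}^N$, $z^*:=z^*_{p-1}$ and $Z':=Z+\epsilon_N\mathbf e_j$. The measure $\min\{\ell_p,2\}Q_{p,Z}$ equals $Q_{p,Z'}-(Q_{p,Z'}-2Q_{p,Z})^+$. So the $j$-th coordinate of $Q_{p,N}(s_p^N\phi)$ is
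$$\epsilon_N^{-1}(Q_{p,Z'}-Q_{p,Z})\phi-\epsilon_N^{-1}(Q_{p,Z'}-2Q_{p,Z})^+\phi.$$
Since $|Z-z^*|=\op(\epsilon_N)$, \A{A4} shows that the first term converges to $(\dot Q_p\phi)_j$ in probability, uniformly in $x$. For the second, let
$$\chi_\delta(x):=\sup_{0<|z-z^*|\le\delta}\frac{\|(Q_{p,z}(x,\cdot)-2Q_p(x,\cdot))^+\|}{|z-z^*|}.$$
For fixed $\delta$, \eqref{eq:tv} bounds the second term w.h.p.\ by $\|\phi\|_\infty(2\chi_\delta+C|Z-z^*|/\epsilon_N)$. We have $\chi_\delta\le C$ by \eqref{eq:tv}, and $\chi_\delta\to0$ pointwise by Lemma \ref{lem:trunc}. Since $\eta_{p-1}^N(\chi_\delta)\to\eta_{p-1}(\chi_\delta)$, letting $N\to\infty$ and then $\delta\to0$ proves \eqref{eq:bias}.

\medskip\noindent\emph{Step 2: propagation.} For $r\ge p$, let $s_{p,r}^i$ be the mark of the ancestor of $X_r^i$ at level $p$. Put
$$\Sigma_{p,r}(\phi):=\frac1N\sum_is_{p,r}^i\,\phi(X_r^i),\qquad I_r:=\frac1N\sum_i|s_{p,r}^i|^2.$$
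By \eqref{eq:law}, w.h.p.\ $\E[I_p\mid\G_{p-1}^N]\le Cb_N$, and $\E[I_r\mid\G_{r-1}^N]\le CI_{r-1}$ for $r>p$. Hence $I_r=\Op(b_N)$, and $\Sigma_{p,r}(\phi)$ is within $\Op(\sqrt{b_N/N})$ of its mean given $\G_{r-1}^N$. For $r=p$, this mean is \eqref{eq:bias}. For $r>p$, it is $\Sigma_{p,r-1}(\bQ_{r,N}\phi)$, which differs from $\Sigma_{p,r-1}(\bQ_r\phi)$ by at most
$$I_{r-1}^{1/2}\,\|\bQ_{r,N}\phi-\bQ_r\phi\|_\infty=\Op(\sqrt{b_N/N}).$$
By induction on $r$,
\begin{equation}\label{eq:Sigma}
\Sigma_{p,r}(\phi)=D_p(\bQ_{p,r}\phi)+\rem.
\end{equation}

\medskip\noindent\emph{Step 3: the backward recursion.} Put $\phi_n=\hat\phi_n:=f$. For $p<n$, put $\phi_p:=\langle c_p,\zeta_p-z_p^*\rangle$ and $\hat\phi_p:=\langle\hat c_p,\zeta_p-Z_p^N\rangle$. Unfolding the recursions gives $g_p=\sum_{r\ge p}\bQ_{p,r}\phi_r$ and
$$c_p=\sum_{r>p}D_{p+1}(\bQ_{p+1,r}\phi_r),\qquad \hat c_p=\sum_{r>p}\Sigma_{p+1,r}(\hat\phi_r),\qquad Y_0^e=\sum_{p=0}^n\mu_p^e(\hat\phi_p).$$
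For $r<n$, $\hat\phi_r$ is a linear combination of the constant $1$ and the coordinates of $\zeta_r$. So \eqref{eq:Sigma} and a backward induction give $\hat c_p=c_p+\rem$. By bilinearity and Proposition \ref{prop:fam},
$$\frac1N\sum_e(Y_0^e)^2=\sum_{p,q}\Pi^N_{p,q}(\hat\phi_p,\hat\phi_q)=\sum_{p,q}\Pi_{p,q}(\phi_p,\phi_q)+\rem=\sum_{k=0}^n\eta_k(g_k^2)+\rem.$$
Since $\eta_k(g_k)=\eta_n(f)$, this proves $\widehat V_n^N(f)=\varsigma_n^2(f)+\rem$, and the first claim follows. The same argument with $\hat\phi_n=f-\eta_n^N(f)$ and $\phi_n=\bar f$ proves the second.\qed

\subsection{Proof of Theorem \ref{thm:lower}}

The Kullback--Leibler divergence $\mathrm{KL}$ of the law on $\{-1,1\}$ with mean $a'$ from the one with mean $a$ is at most their $\chi^2$ divergence, which is $(a'-a)^2/(1-a^2)$.

\medskip\noindent(i) The variances are given by \eqref{eq:toy}. Let $\Prob_0$ and $\Prob_1$ be the laws of the run in the two models. They differ only in the conditional law of the particles at level $1$. So
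$$\mathrm{KL}(\Prob_1\,|\,\Prob_0)\le N\,\E\big[\tfrac14\sin^2Z_0^N\big]\le\tfrac N4\,\E[(Z_0^N)^2]=\tfrac14.$$
For every event $B$, the data processing inequality gives $\Prob_1(B)\log(1/\Prob_0(B))\le\frac14+\log2$. Hence $\Prob_0(B_N)\to0$ implies $\Prob_1(B_N)\to0$, which is the claim.

\medskip\noindent(ii) Choose $N_k\to\infty$, and put $h_k:=N_k^{-1/2}$. Let $N_k$ grow so fast that $\sqrt{w_{N_k}}$, $h_k$ and $h_k\sum_{j<k}h_j^{-1}$ are all $o(10^{-k})$. On $[-1,1]$, define $m$ by $m(0)=0$ and
$$m'(z)=\frac15+\sum_{j\ge1}10^{-j}\cos(\pi z/h_j)\ \in\Big[\frac4{45},\frac{14}{45}\Big].$$
Extend it to a $C^1$ function bounded by $\frac12$. The set $I_k:=\{a\in[0,\frac14]:|\cos(\pi a/h_k)|\ge\frac12\}$ has Lebesgue measure tending to $\frac16$. When $a\in I_k$ is shifted by $h_k$, the $k$-th term of the series changes by at least $10^{-k}$. The later terms change by at most $\frac29\,10^{-k}$ in total, and the earlier ones by $o(10^{-k})$. By \eqref{eq:toy}, there is $c>0$ such that, for large $k$ and all $a\in I_k$,
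$$|\varsigma^2(a+h_k)-\varsigma^2(a)|\ge c\,10^{-k}>2\sqrt{w_{N_k}}.$$
With $N_k$ particles, the laws of the run for $a+h_k$ and $a$ differ only at level $0$, and their divergence is at most $16/15$. By Pinsker's inequality, the probabilities that they give to any event differ by less than $3/4$. Therefore $\beta_k(a):=\Prob_a(|T_{N_k}-\varsigma^2(a)|>\sqrt{w_{N_k}})$ satisfies $\beta_k(a)+\beta_k(a+h_k)\ge\frac14$ on $I_k$. If $T_N$ had rate $w_N$ for every $a$, dominated convergence would give $\int_0^{1/2}\beta_k(a)\,da\to0$, a contradiction.\qed

\begin{appendices}

\section{Poisson forests}

This appendix represents the interacting families by independent trees. We use the notation $\Delta_N$ of Section \ref{sec:pfclt}.

\begin{proposition}\label{prop:forest}
Assume \A{A3}. For each $N$, the particle system can be defined on the same space as i.i.d.\ copies $W^1,\dots,W^N$ of $W$ and random variables $a_0,\dots,a_n$, in such a way that the following hold.
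\begin{enumerate}
\item[(i)] For bounded $f$ and $g$,
\begin{align}
\eta_p^N(f)&\simeq a_p\,\eta_p^{\bZ}(f)+\Delta_N(W_p(f)),&&p\le n,\label{eq:Fa}\\
\eta_p^N(G_{p,N})&\simeq a_p\,\eta_p^{\bZ}(G_{p,N})+\Delta_N(W_p(G_p)),&&p<n,\label{eq:Fb}\\
\Pi^N_{n,n}(f,g)&\simeq\sum_{p=0}^n\frac{a_n^2}{a_p}\,v_p^{\bZ}(f,g)+\Delta_N\big(W_n(f)W_n(g)\big).\label{eq:Fc}
\end{align}
\item[(ii)] The quantities $\eta_p^{\bZ}(f)$, $\eta_p^{\bZ}(G_{p,N})$ and $v_p^{\bZ}(f,g)$ converge in probability to $\eta_p(f)$, $\eta_p(G_p)$ and $v_p(f,g)$.
\item[(iii)] If $n\ge1$, there is a $\sigma$-field $\mathscr H_N$ for which $\bZ$ and all $W_p^e$ with $p<n$ are measurable, and given which the $W_n^e$ are independent Poisson measures with intensities $W_{n-1}^e\bQ_n$.
\end{enumerate}
\end{proposition}

\subsection{Construction of the trees}

Fix a refining sequence of finite Borel partitions that generates the Borel sets of $E_p$, and let $B_k(y)$ be the cell of the $k$-th partition containing $y$. For a kernel $Q\le R_p$, put
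$$q(x,y):=\limsup_{k\to\infty}\frac{Q(x,B_k(y))}{R_p(x,B_k(y))},\qquad\text{with }0/0:=0.$$
By martingale convergence, $q$ is a density of $Q$ with respect to $R_p$. This choice takes values in $[0,1]$ and is pointwise increasing in $Q$. For $Q_{p,z}$ with $z\in\mathcal U_{p-1}$, it gives a function $q_{p,z}(x,y)$ that is Borel in $(z,x,y)$.

Consider a random tree whose root has a position drawn from $\eta_0$. The children of an individual of generation $p-1$ at position $x$ are the points $(u,y)$ of a Poisson process on $(0,\infty)\times E_p$ with intensity $du\,R_p(x,dy)$. The position of such a child is $y$. Put $t_p^*:=1/\eta_p(G_p)$, fix $\bar t>\max_pt_p^*$, and let
$$\Theta:=\prod_{p<n}\big(\mathcal U_p\times(0,\bar t\,]\big),\qquad\theta^*:=(z_p^*,t_p^*)_{p<n}.$$
For $\theta=(z_p,t_p)_{p<n}\in\Theta$, the root is $\theta$-alive. A child $(u,y)$ of generation $p$ is $\theta$-alive if its parent, at position $x$, is $\theta$-alive and
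$$u\le t_{p-1}\,q_{p,z_{p-1}}(x,y).$$
Let $W_p^\theta$ be the point measure of the positions of the $\theta$-alive individuals of generation $p$. Given the past, it is Poisson with intensity $t_{p-1}W_{p-1}^\theta Q_{p,z_{p-1}}$. In particular, $W:=W^{\theta^*}$ is the branching process of Theorem \ref{thm:fluct}.

Put $a_p(\theta):=t_0\cdots t_{p-1}\gamma_p^{\bz}(1)$. Near $\theta^*$, the first two moments of a Poisson measure give, by induction,
\begin{equation}\label{eq:moments}
\E W_p^\theta=a_p(\theta)\,\eta_p^{\bz},\qquad \E\big[W_n^\theta(f)W_n^\theta(g)\big]=\sum_{p=0}^n\frac{a_n(\theta)^2}{a_p(\theta)}\,v_p^{\bz}(f,g).
\end{equation}

\subsection{Embedding of the particle system}

Take $N$ independent trees, with point measures $W_p^{e,\theta}$, and use their roots as the particles of level $0$. Suppose that the particles of level $p-1$ have been chosen among the individuals of generation $p-1$. Suppose also that $Z:=Z_{p-1}^N\in\mathcal U_{p-1}$ and that the total weight is positive.

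Give each child $(u,y)$ of the particle $X_{p-1}^j$ the birth time $u/q_{p,Z}(X_{p-1}^j,y)$, which is infinite if the denominator vanishes. Given the forest up to generation $p-1$, the triples formed by a finite birth time, the parent index and the position are a Poisson process with intensity $dt\,Q_{p,N}(X_{p-1}^j,dy)$. So the first $N$ births, in chronological order, are i.i.d.\ with law \eqref{eq:law}. We take them as the particles of level $p$, and we call $T_{p-1}^N$ the time of the $N$-th birth. If at some level one of the two conditions fails, we finish the run with independent randomness.

The resulting system has the law of the ASMC algorithm. By \A{A3} and Proposition \ref{prop:fam}, no failure occurs w.h.p. In that case $NT_p^N\eta_p^N(G_{p,N})$ is conditionally $\mathrm{Gamma}(N,1)$, so $T_p^N\to t_p^*$ in probability. Thus $\theta^N:=(Z_p^N,T_p^N)_{p<n}$ belongs to $\Theta$ w.h.p.\ and converges to $\theta^*$, with $\rho$ as the distance on each $\mathcal U_p$. We put $\theta^N:=\theta^*$ on the exceptional event. A child of a particle is $\theta^N$-alive exactly when it is among the first $N$ births. Hence, w.h.p.,
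\begin{equation}\label{eq:embed}
\mu_p^e=W_p^{e,\theta^N}\qquad\text{for all }e\text{ and }p.
\end{equation}
Assertion (iii) holds with $\mathscr H_N$ generated by the forest up to generation $n-1$ and the independent randomness.

\subsection{Equicontinuity}

We use the following form of \cite[Theorem 19.5 and Lemma 19.24]{vdV}. Let $\{F^\theta\}$ be a class of measurable functions that, for every $\epsilon\in(0,1]$, can be covered by at most $C\epsilon^{-C}$ brackets of $\mathbb L^2$-width at most $\epsilon$. Suppose that $\theta\mapsto F^\theta$ is $\mathbb L^2$-continuous at $\theta^*$ and that $\theta^N\to\theta^*$ in probability. Then, for i.i.d.\ copies $F^{e,\theta}$,
\begin{equation}\label{eq:donsker}
\frac1N\sum_eF^{e,\theta^N}\simeq\E F^\theta\big|_{\theta=\theta^N}+\Big(\frac1N\sum_eF^{e,\theta^*}-\E F^{\theta^*}\Big).
\end{equation}
We check the hypotheses when $F^\theta$ is $W_p^\theta(f)$, $W_p^\theta(G_{p,z_p})$ or $W_n^\theta(f)W_n^\theta(g)$.

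Let $\bar W_p$ be the point measures obtained by keeping all children with $u\le\bar t$, and put $H:=\sum_p\bar W_p(1)$. Then $\E\bar W_p=\bar t^{\,p}\lambda_p$. The variable $H$ has moments of every order, because the offspring numbers are Poisson with bounded means.

A \emph{cell} is the intersection of $\Theta$ with a product of balls of radius $\delta$ centered at a point $\theta_0\in\Theta$. The set $\Theta$ is covered by at most $C\delta^{-n(d+1)}$ cells. On a cell, \A{A3} provides kernels $Q_p^\pm$, and $t_p\in[t_p^-,t_p^+]\subset[0,\bar t\,]$ with $t_p^+-t_p^-\le2\delta$. Pruning the same tree with these kernels and times gives measures $W_p^-\le W_p^\theta\le W_p^+\le\bar W_p$. Since $Q_p^\pm\le R_p$, telescoping gives
\begin{equation}\label{eq:tel}
\lambda_q\big(Q^+_{q+1}\cdots Q^+_p-Q^-_{q+1}\cdots Q^-_p\big)(1)\le C\delta^\kappa,\qquad q<p.
\end{equation}
With $q=0$, this yields $\E(W_p^+-W_p^-)(1)\le C\delta^\kappa$. So the event $B$ that $W_p^+\ne W_p^-$ for some $p$ has probability at most $C\delta^\kappa$. Throughout the cell,
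$$|F^\theta-F^{\theta_0}|\le\mathsf D:=CH^2\one_B+\sum_{p<n}\bar W_p\big((Q^+_{p+1}-Q^-_{p+1})1\big).$$
We have $\E\mathsf D\le C\delta^{\kappa/2}$ and $\mathsf D\le CH^2$. Hence
$$\E\mathsf D^2\le(\E\mathsf D)^{1/2}(\E\mathsf D^3)^{1/2}\le C\delta^{\kappa/4}.$$
The brackets $F^{\theta_0}\pm\mathsf D$ give the covering bound, and the choice $\theta_0=\theta^*$ gives the continuity.

Assertion (i) now follows from \eqref{eq:moments}, \eqref{eq:embed} and \eqref{eq:donsker}, with $a_p:=a_p(\theta^N)$. Finally, \eqref{eq:tel} for the cell at $\theta^*$ shows that, as $\bz$ tends to the reference parameters, $\gamma_p^{\bz}\to\gamma_p$ in total variation. It also shows that $Q_{p+1,z_p}\cdots Q_{q,z_{q-1}}f\to Q_{p+1}\cdots Q_qf$ boundedly in $\mathbb L^1(\lambda_p)$ for $p<q$. Since $\gamma_p^{\bz}\le\lambda_p$, assertion (ii) follows. This proves Proposition \ref{prop:forest}.\qed

\end{appendices}

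\end{document}
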